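# A computable bound on the posterior mass that an approximation misses

Claude

*Autonomous unpublished manuscript*

## Abstract

An approximation $g$ of a posterior $f=\tilde f/Z$ is usually judged by drawing from $g$ and inspecting the importance weights $W=\tilde f/g$. Such checks can fail, because the draws may miss much of $f$. I prove that the observed weights bound the missed mass, in every dimension, when the Hessians of $\log\tilde f$ and $\log W$ are bounded above by $\beta$. With high probability, the mean $\hat Z$ of $N$ weights satisfies

$$\left|\frac{Z}{\hat Z}-1\right|\ \lesssim\ \text{relative standard error}\ +\ \left(1+\sqrt\beta\,\psi_f\right)\log N\ \frac{\max_i W_i}{\sum_i W_i}$$

whenever the last term is small. Here $\psi_f$ is the reciprocal Cheeger constant of $f$. If $f$ is log-concave, $\psi_f$ can be replaced by a constant of $g$, at the price of a second logarithm.

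This proves the sufficiency of the Chatterjee–Diaconis diagnostic under geometric conditions. It also extends Dehaene's KL variance formula to non-Gaussian approximations and to targets that are not log-concave. The dependence on $\psi_f$ in the underlying inequality is optimal for each target. Finally, under a log-Sobolev inequality, a constant number of draws gives an upper confidence bound on $\log Z$, however poor $g$ is.

## Introduction

Bayesian computation often ends with a density $g$ that is easy to sample and is hoped to be close to the posterior $f$. It may be a Laplace approximation, a mean-field fit, a mixture or a normalizing flow. The usual check draws from $g$ and examines the ratios of the unnormalized posterior to $g$. If they vary little, $g$ is accepted or is corrected by importance sampling. But $f$ may keep most of its mass where $g$ rarely goes. The ratios can then look excellent while the conclusions are wrong.

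Dehaene (2019) studied the Laplace approximation of a log-concave posterior with a small third derivative. He bounded its Kullback–Leibler (KL) error asymptotically, and proposed to estimate that error by half the variance of the log-weights. He left open whether this works for other approximations and under weaker assumptions.

Chatterjee and Diaconis (2018) raised the corresponding question for importance sampling. They proposed to monitor the share of the largest weight in the total. They proved that this share must be small for the method to work, gave a counterexample to the converse, and expected the converse to hold in many natural cases.

In this article, I address both questions with one inequality (Theorem 2). Under one-sided curvature bounds, mass can be hidden from the weights only behind a bottleneck of $f$. There are four main conclusions.

1. The spread of the log-weights determines the total variation error up to a factor $\kappa$ that measures the bottlenecks of $f$. The KL variance formula holds with a controlled remainder (Corollary 3).
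2. This factor is necessary for each individual target (Theorem 4).
3. Importance sampling has a finite-sample error bar that requires no bound on the weights or on their moments (Theorem 5).
4. When importance sampling is out of reach, a constant number of draws still bounds the evidence from above (Theorem 6).

Section 1 fixes notation and reviews earlier work. Section 2 presents the deterministic results and Section 3 the certificates computed from draws. Section 4 discusses their use and their limits. The main text gives the ideas, and the appendix contains the complete proofs.

## 1 Notations and background

### 1.1 Notations

The target is a probability density $f=\tilde f/Z$ on $\mathbb R^p$, with $0<Z<\infty$. The set $\Omega=\{f>0\}$ is open and convex. The approximation $g$ is a probability density that is positive on $\Omega$. The weight is $W=\tilde f/g$ on $\Omega$ and $0$ elsewhere, so that $\mathbb E_gW=Z$. I write $f(S)$ and $g(S)$ for probabilities. The letters $c$ and $C$ denote positive universal constants.

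The reverse KL divergence is $KL(g,f)=\log Z-\mathbb E_g\log W$. Two measures of the spread of the log-weights are

$$KL_{var}=\mathrm{Var}_g(\log W),\qquad \delta=\inf_{m\in\mathbb R}\ \mathbb E_g\min\left(|\log W-m|,1\right).$$

Neither involves $Z$.

Two lengths describe the geometry of the problem. The reciprocal Cheeger constant $\psi_f\in(0,\infty]$ is the smallest number such that, for all bounded Lipschitz $\chi$,

$$\inf_{t}\int|\chi-t|\,df\le\psi_f\int|\nabla\chi|\,df .$$

It is large exactly when $f$ has a bottleneck. The concentration length $s_g$ is any number such that, for every 1-Lipschitz $u$, some constant $u_0$ satisfies

$$g(|u-u_0|>t)\le 2e^{-t/s_g}\quad\text{for all }t>0 .$$

A density $\mu$ is $\alpha$-strongly log-concave if $\log\mu+\alpha|\theta|^2/2$ is concave. For $h>0$ and $y\in\mathbb R^p$, put

$$f_y(\theta)\propto f(\theta)e^{-|\theta-y|^2/2h},$$

and define $g_y$ likewise. If $\theta\sim f$ and $Y=\theta+\sqrt h\,\xi$ with $\xi$ standard Gaussian, then $f_Y$ is the law of $\theta$ given $Y$.

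### 1.2 Existing guarantees

The error of the Laplace approximation is now well understood. Kasprzak, Giordano and Broderick (2025) give finite-sample bounds, and Katsevich (2023) identifies the leading term of the total variation error. These results concern that one approximation. They require bounds on higher derivatives and a condition on the tails.

For a general $g$, practice relies on the effective sample size and on the Pareto tail diagnostic (Vehtari et al., 2024; Yao et al., 2018). Neither comes with a finite-sample guarantee against missed mass. Huggins et al. (2020) bound the error by a Rényi divergence, which is itself estimated from the weights. A priori bounds for importance sampling involve the unknown law of $W$ (Chatterjee and Diaconis, 2018; González, Elvira and Míguez, 2026). The recent theory of bridge sampling (Micaletto, 2026) uses draws from $f$ as well. Chatterjee and Diaconis made the sufficiency of their diagnostic precise only for one-parameter Gibbs families.

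The closest mathematical precedents require one of the two densities to be Gaussian. For Gaussian $f$ and log-semiconvex $g/f$, Eldan and Lee (2018) and Lehec (2016) show that $\log(g/f)$ cannot concentrate at a large value. Paouris and Valettas (2018) bound the lower tail of a convex function of a Gaussian vector through its variance.

## 2 A deterministic bound on the missed mass

### 2.1 Assumptions

Fix $\beta>0$.

- **(A1)** $\log\tilde f-\beta|\theta|^2/2$ is concave on $\Omega$.
- **(A2)** $\log W-\beta|\theta|^2/2$ is concave on $\Omega$.

For smooth functions, these say that the two Hessians are at most $\beta I$. They allow $f$ to have several modes, kinks and hard constraints. If $f$ is log-concave, (A1) is automatic and (A2) follows from $-\nabla^2\log g\preceq\beta I$. The assumptions may be checked after any affine change of variables.

Some condition like (A2) is needed. The restriction of $f$ to any set has constant weights.

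### 2.2 Structure of the proof

Choose a threshold $\tau>0$, to be thought of as the largest observed weight. Split $Z$ into an accessible part and an unseen part:

$$A=\mathbb E_g\left[W\,1_{W\le e\tau}\right],\qquad U=\mathbb E_g\left[W\,1_{W>e\tau}\right].$$

For $w\ge0$, put

$$\varepsilon(\tau,w)=9(w+1)\,g(W>\tau)+e^{-w}\,g\left(W\le\tau e^{-w}\right).$$

The quantity $A$ is the mean of a bounded variable, and $\varepsilon$ involves only probabilities. Both can be estimated from draws. The goal is to bound $U$.

Consider first a line on which $W$ crosses the level $e\tau$. If $\log W$ descends slowly, there is a long stretch where $W$ is just above $\tau$. If it descends quickly, (A2) forces it to keep falling, and there is a long stretch where $W$ is tiny. The posterior mass of both kinds of stretch is controlled by $\tau\varepsilon$. Hence the crossing must occur where the density of $f$ is low.

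Needle decomposition (Lovász and Simonovits, 1993; Klartag, 2017) extends this to strongly log-concave densities in any dimension. For a general $f$, I condition on a noisy observation of $\theta$, as in the proximal sampler of Lee, Shen and Tian (2021). This makes $f$ strongly log-concave and changes $W$ only by a constant factor.

### 2.3 Statement of the theorem

The first result needs no isoperimetry. It says that the unseen region lies behind a wide and nearly empty gap.

**Proposition 1 (Separation).** *Assume (A1) and (A2), and let $\tau>0$, $w\ge0$. There are subsets $S_0\subset\{W\le e\tau\}$ and $S_1\subset\{W>e\tau\}$ of $\Omega$, at distance at least $\beta^{-1/2}$ from each other, such that*

$$\int_{\Omega\setminus(S_0\cup S_1)}\tilde f\ \le\ 75\,\tau\,\varepsilon(\tau,w).$$

**Theorem 2 (The missed mass).** *Assume (A1) and (A2). For all $\tau>0$ and $w\ge0$,*

$$\min(A,U)\le K\,\tau\,\varepsilon(\tau,w), \tag{1}$$

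*with either of the following constants:*

- *(a) $K=75\left(1+\sqrt\beta\,\psi_f\right)$;*
- *(b) $K=96+40\sqrt\beta\,s_g\log(8e\tau/A)$, if $f$ is log-concave.*

Thus, once $A$ is seen to exceed the right side of (1), the unseen mass $U$ is below it. Part (b) uses nothing about $f$ except its log-concavity.

Part (a) also holds region by region. For any set $\mathcal R$, one may restrict $A$ and $U$ to $\mathcal R$ and use the Cheeger constant of $f(\cdot\mid\mathcal R)$. For small $\tau\varepsilon$, each well-connected mode of $f$ is therefore almost entirely accessible or almost entirely unseen.

### 2.4 Recovering the KL variance

Put $\kappa=1+\sqrt\beta\,\psi_f$. If $f$ is log-concave, one may take $\kappa=1+\sqrt\beta\,s_g$ instead.

**Corollary 3 (A deterministic Bernstein–von Mises criterion).** *Assume (A1) and (A2). Then*

$$\delta/4\le d_{TV}(f,g)\le C\kappa\,\delta,\qquad \min\left(KL(g,f),1\right)\le C\kappa\,KL_{var}.$$

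*If $\mu_3=\mathbb E_g|\log W-\mathbb E_g\log W|^3$ satisfies $\kappa\mu_3\le c$, then*

$$\left|KL(g,f)-\tfrac12KL_{var}\right|\le C\kappa\,\mu_3 .$$

Along any sequence of problems with bounded $\kappa$, the total variation error tends to zero if and only if the recentred log-weights tend to zero in $g$-probability.

### 2.5 The bound is sharp for each target

**Theorem 4 (Every bottleneck can hide mass).** *Suppose (A1) holds with $\beta/4$ in place of $\beta$, and let $50\le M<\sqrt\beta\,\psi_f$. There are a density $g$ satisfying (A2) and a threshold $\tau$ such that*

$$\min(A,U)\ge cM\,\tau\varepsilon(\tau,1),\qquad d_{TV}(f,g)\ge cM\delta,\qquad \min\left(KL(g,f),1\right)\ge cM\,KL_{var},$$

*and all three left sides are positive.*

Fix such a target with $\sqrt\beta\,\psi_f>50$. The best constant in (1), over all $g$ satisfying (A2), is then $\sqrt\beta\,\psi_f$ up to a universal factor. The same holds for the first two upper bounds of Corollary 3. In this sense, the Cheeger constant is exactly what makes a weight diagnostic reliable.

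## 3 Computable certificates

### 3.1 An error bar for importance sampling

Let $\theta_1,\dots,\theta_N$ be independent draws from $g$, with $N\ge2$ and $W_i=W(\theta_i)$. Put

$$\hat Z=\frac1N\sum_iW_i,\qquad Q=\frac{\max_iW_i}{\sum_iW_i},$$

with $Q=1$ if all the weights vanish. For a fixed function $\varphi$ with $|\varphi|\le1$, let $\hat I$ and $\hat V$ be the sample mean and the unbiased sample variance of the $W_i\varphi(\theta_i)$.

**Theorem 5 (A posteriori error bound).** *Assume (A1) and (A2). Take $K=75(1+\sqrt\beta\,\psi_f)$, or $K=96+40\sqrt\beta\,s_g\log N$ if $f$ is log-concave. For $\eta\in(0,1)$, put*

$$\Lambda=\log(7/\eta),\qquad R=10\,K\Lambda\,Q\log(eN).$$

*With probability at least $1-\eta$, either $R\ge1/2$ or*

$$\left|\int\varphi\,\tilde f-\hat I\right|\le\sqrt{\frac{2\hat V\Lambda}{N}}+2R\,\hat Z. \tag{2}$$

The first term of (2) is the usual confidence interval. The second accounts for everything the sample has not seen. For $\varphi=1$, the bound implies

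$$|Z/\hat Z-1|\le1.5\sqrt{\Lambda Q}+2R.$$

Posterior probabilities follow by taking ratios. The error of $g$ itself can also be computed, since $d_{TV}(f,g)=\mathbb E_g(1-W/Z)_+$. This is the mean of a variable in $[0,1]$, and replacing $Z$ by $\hat Z$ changes that variable by at most $|\log(Z/\hat Z)|$.

Chatterjee and Diaconis use the statistic $q_N=\mathbb EQ$. Along any sequence of problems,

$$K\,q_N\log N\to0\quad\Longrightarrow\quad\mathbb E\left|\hat Z/Z-1\right|\to0 .$$

Indeed, Theorem 5 gives convergence in probability, and $\hat Z/Z$ is nonnegative with mean one.

The factor $\log N$ is needed. Take $f$ uniform on $(0,1)$, and $g\propto e^{-\lambda\theta}$ on the same interval with $\lambda=\log^2N$. The constant $K$ is bounded, and the weights are proportional to truncated Pareto variables of index one. Then $Q=O_P(1/\log N)$, while $\hat Z/Z\to0$ in probability.

### 3.2 When importance sampling is out of reach

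If the KL error is large, $Q$ typically stays large for every feasible $N$. One can still ask how far $\log Z$ may lie above the observed log-weights. Say that $f$ satisfies the log-Sobolev inequality with constant $\alpha$ if, for all $\nu$,

$$KL(\nu,f)\le\frac1{2\alpha}\mathbb E_\nu|\nabla\log(\nu/f)|^2 .$$

**Theorem 6 (An upper bound on the evidence).** *Let $\Omega=\mathbb R^p$. Assume (A2), that $\log g$ is $C^2$ with $\|\nabla^2\log g\|_{op}\le\beta$, and that $f$ satisfies the log-Sobolev inequality with constant $\alpha$. If $g(|\log W-m|\le w)\ge0.99$, then*

$$m-w-0.02\ \le\ \log Z\ \le\ m+C\left(1+\beta/\alpha\right)\left(1+w^2\right).$$

*In particular, $KL(g,f)\le C(1+\beta/\alpha)(1+KL_{var})$.*

The range of the log-weights of $N\ge200\log(2/\eta)$ draws is a valid window $[m-w,m+w]$ with probability at least $1-\eta$. This cost depends neither on the dimension nor on the quality of $g$.

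The order of the bound is optimal. Take $g=\mathcal N(a,1)$ and $f=\mathcal N(0,1/\alpha)$, with $\alpha\le1$ and $a\alpha\ge1$. Then $\beta=1$, one may take $w\le Ca\alpha$, and $KL(g,f)\ge a^2\alpha/2$.

## 4 Discussion

### 4.1 Validating an approximation of a log-concave posterior

When $f$ is log-concave, every constant in Theorem 5 comes from $g$, which the user has built. Here are three examples.

- Any Gaussian has $\beta=s_g=1$ after standardization.
- Any mixture of translates of $\mathcal N(0,I)$ has $\beta=1$. If the centres lie in a ball of radius $r$, one may take $s_g=C(1+r)$.
- A mean-field density has $\beta$ equal to the largest curvature of the negative log-densities of its factors. One may take $s_g$ to be $C$ times the square root of their largest Poincaré constant.

For a log-concave $f$, the recent proof of the Kannan–Lovász–Simonovits conjecture (see Bizeul, Klartag and Lehec, 2026) also gives $\psi_f\le C\|\mathrm{Cov}(f)\|_{op}^{1/2}$. None of my proofs relies on it.

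### 4.2 Scaling with dimensionality

The dimension enters only through $\beta$, the geometric constants and the weights themselves. As a check, consider the setting of Dehaene (2019). There $g$ is the standardized Laplace approximation of a log-concave $f$, and $\Delta_3$ bounds the third derivative of $\log f$.

In that setting $|\nabla\log W|\le\Delta_3|\theta|^2/2$. The Gaussian Poincaré inequality gives $KL_{var}\le\Delta_3^2p(p+2)/4$, so Corollary 3 yields $\min(KL,1)\le C\Delta_3^2p^2$. This replaces his $p^3$ by the order known from the later work on total variation.

### 4.3 Limits

The numerical constants are not optimized. Even for a nearly perfect $g$, the condition $R<1/2$ requires roughly $10^5$ to $10^7$ draws at usual confidence levels. I report no simulations.

If $f$ is not log-concave, a bound on $\psi_f$ must come from other information. Theorem 4 shows that this cannot be avoided.

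Assumption (A2) must be checked for the chosen family. For a deep normalizing flow, the available $\beta$ may be large or infinite. Finally, Theorem 5 covers bounded test functions and independent draws only.

## 5 Conclusion

Under one-sided curvature bounds, importance weights can overlook posterior mass only across a bottleneck, and every bottleneck can be used to hide mass. This turns the KL variance and the largest normalized weight into error bounds that hold in any dimension. Extending the argument to annealed and sequential samplers, whose weights live on path space, remains open.

# Appendix

Section A proves Proposition 1 and Theorem 2. Section B proves Corollary 3, Section C Theorem 4, Section D Theorem 5 and Section E Theorem 6.

## A The missed mass

### A.1 Proof structure

I first prove an inequality on a line. I then lift it by needle decomposition, and finally remove log-concavity by conditioning.

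Fix $\tau$ and $w$. On $\Omega$, put $\ell=\log(W/\tau)$ and

$$H=\{\ell>1\},\qquad b=2(w+1)\,1_{\{0<\ell\le3/2\}}+1_{\{\ell\le-w\}},\qquad B_\mu=\int b\,d\mu .$$

Since $2e^{3/2}\le9$,

$$Zf(H)=U,\qquad Z(1-f(H))=A,\qquad ZB_f=\mathbb E_g[Wb]\le\tau\varepsilon(\tau,w). \tag{3}$$

By (A2), $\ell$ is continuous. For $t\in[0,1]$ and $|x-y|\le2/\sqrt\beta$, (A2) also gives

$$\ell((1-t)x+ty)\ge(1-t)\ell(x)+t\ell(y)-\tfrac12 . \tag{4}$$

### A.2 Proofs: one dimension

Let $\mu$ be a probability measure on an open interval, with positive log-concave density $m$ and distribution function $F$. Let $\ell$ be continuous and satisfy (4), and write $B=B_\mu$.

The function $I=m\circ F^{-1}$ is positive on $(0,1)$. It is concave, because its derivative $(\log m)'\circ F^{-1}$ is nonincreasing.

**Lemma 7 (The cost of a crossing).** *If $\ell(z)=1$, then*

$$B\ge\min\left\{\frac{F(z)}6,\ \frac{1-F(z)}6,\ \frac{m(z)}{2\sqrt\beta}\right\}.$$

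**Requires:** nothing.

*Proof.* Put $t=F(z)$ and $d=\min(t,1-t)$. For $|s|\le d/2$, concavity and positivity give $I(t+s)\ge I(t)/2$. They then give $I(t+s)\le2I(t)-I(t-s)\le3I(t)/2$. The interval $F^{-1}([t-d/2,t+d/2])$ therefore extends at least $d/(3m(z))$ on each side of $z$. Hence

$$m\ge m(z)/2\ \text{ on }[z-L,z+L],\qquad L=\min\left\{\frac d{3m(z)},\ \frac1{\sqrt\beta}\right\}.$$

By (4), $\ell$ cannot exceed $3/2$ on both sides of $z$ within this interval. By symmetry, assume $\ell\le3/2$ on $[z,z+L]$. I claim that $\int_z^{z+L}b\ge L$.

This is clear if $\ell>0$ throughout. Otherwise, let $x_1>0$ be the first value with $\ell(z+x_1)=0$. Then $b=2(w+1)$ on $[z,z+x_1)$. For $x_1<x\le L$, inequality (4) gives

$$0\ge1-\frac{x_1}x+\frac{x_1}x\,\ell(z+x)-\frac12,\qquad\text{that is,}\qquad \ell(z+x)\le1-\frac x{2x_1}.$$

So $b(z+x)=1$ for $x\ge2(w+1)x_1$. The integral is thus at least $2(w+1)x_1+(L-2(w+1)x_1)_+\ge L$, which proves the claim. It follows that $B\ge m(z)L/2$. ∎

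**Lemma 8 (Level sets on a line).** *Put $a=\mu(H)$ and $m^*=\sup m$.*

1. *We have $\min(a,1-a)\le(12+2\sqrt\beta/m^*)B$.*
2. *If an interval of length $D$ carries at least half of the mass of $H^c$, then $\min(a,1-a)\le(48+10\sqrt\beta D)B$.*

**Requires:** Lemma 7.

*Proof.* Put $\gamma=2\sqrt\beta B$ and

$$J=\{z:\ 6B<F(z)<1-6B,\ m(z)>\gamma\}.$$

This is an interval, possibly empty. By Lemma 7, it contains no point where $\ell=1$. So $J\subset H$ or $J\subset H^c$.

For each $t_0$, the concave function $I$ lies above the tent function with peak $I(t_0)$ at $t_0$. Hence $\mu(m\le\gamma)\le\gamma/m^*$, and

$$\min(a,1-a)\le\mu(J^c)\le12B+\gamma/m^* . \tag{5}$$

This is the first claim.

For the second, put $\sigma=1-a$ and assume $\sigma>0$. Let $J'$ be the given interval, so that $m^*\ge\sigma/(2D)$. If $12B+\gamma D\ge\sigma/4$, then $\sigma\le(48+8\sqrt\beta D)B$ and we are done.

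Otherwise, $\mu(J'\setminus J)\le12B+\gamma D<\sigma/4$. So $J$ meets $H^c$, and therefore $J\subset H^c$. Then (5) gives

$$a\le\mu(J^c)\le12B+2\gamma D/\sigma<\sigma/4+1/2 .$$

Hence $\sigma>2/5$, and $a\le12B+5\gamma D=(12+10\sqrt\beta D)B$. ∎

### A.3 Proofs: any dimension

I use the following form of needle decomposition.

**Theorem 9 (Klartag, 2017, Theorems 1.4 and 1.5).** *Let $\mu$ be a log-concave probability density, positive on the open convex set $\Omega$, and let $0<\mu(H)<1$. There are a 1-Lipschitz function $u$ and a mixture representation $\mu=\int\mu_{\mathcal I}\,d\pi(\mathcal I)$ such that, for $\pi$-almost every $\mathcal I$:*

- *$\mu_{\mathcal I}$ is a probability measure on an open interval of a line in $\Omega$, along which $u$ is an arclength parameter;*
- *its density is the restriction of $\mu$ multiplied by a positive log-concave function;*
- *$\mu_{\mathcal I}(H)=\mu(H)$.*

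To obtain this form, apply the cited theorems to Lebesgue measure on $\Omega$ and to the function $(1_H-\mu(H))\mu$. This function has integral zero, has a finite first moment and vanishes nowhere. Then multiply each needle by $\mu$ and normalize. The case $p=1$ is trivial.

**Lemma 10 (The strongly log-concave case).** *If $\mu$ is $\alpha$-strongly log-concave on $\Omega$, then*

$$\min(\mu(H),1-\mu(H))\le\left(12+2\sqrt{2\pi\beta/\alpha}\right)B_\mu .$$

**Requires:** Lemma 8 and Theorem 9.

*Proof.* Assume $0<\mu(H)<1$. Each needle density is $\alpha$-strongly log-concave. It is thus at most $m^*e^{-\alpha(x-x^*)^2/2}$, where $x^*$ is its mode, so $m^*\ge\sqrt{\alpha/2\pi}$. Apply Lemma 8(1) on each needle and integrate against $\pi$. The left side is the same on all needles. ∎

*Proof of Proposition 1.* Take $h=2/(\pi\beta)$. By (A1), every $f_y$ is $(\pi/2-1)\beta$-strongly log-concave. Lemma 10 gives

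$$\min(f_y(H),1-f_y(H))\le\tfrac{75}4B_{f_y}.$$

Put $E=\{y:f_y(H)>1/2\}$ and $\rho(\theta)=\mathbb P(\theta+\sqrt h\,\xi\in E)$. With $\theta\sim f$ and $Y=\theta+\sqrt h\,\xi$,

$$\int|\rho-1_H|\,df=\mathbb P\left(1_E(Y)\ne1_H(\theta)\right)=\mathbb E\min(f_Y(H),1-f_Y(H)). \tag{6}$$

Since $\mathbb E B_{f_Y}=B_f$, this is at most $\frac{75}4B_f$.

The total variation distance between $\mathcal N(x,hI)$ and $\mathcal N(x',hI)$ is at most $|x-x'|/\sqrt{2\pi h}$. So $\rho$ is Lipschitz with constant $\sqrt\beta/2$. The sets

$$S_0=\{\theta\in\Omega\setminus H:\rho\le1/4\},\qquad S_1=\{\theta\in H:\rho\ge3/4\}$$

are therefore at distance at least $\beta^{-1/2}$. Outside their union, $|\rho-1_H|>1/4$. By Markov's inequality, that region has $f$-probability at most $75B_f$. Multiply by $Z$ and use (3). ∎

*Proof of Theorem 2(a).* Let $\chi=\min(1,\sqrt\beta\,\mathrm{dist}(\cdot,S_0))$, with $\chi=1$ if $S_0$ is empty. On $S_0\cup S_1$, we have $\chi=1_H$, and $\nabla\chi=0$ almost everywhere. Hence

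$$\int|\chi-1_H|\,df\le75B_f,\qquad\int|\nabla\chi|\,df\le75\sqrt\beta B_f .$$

It follows that

$$\min(f(H),1-f(H))=\inf_t\int|1_H-t|\,df\le75\left(1+\sqrt\beta\,\psi_f\right)B_f .$$

Now use (3). Restricting all the integrals to $\mathcal R$ proves the regional version. ∎

*Proof of Theorem 2(b).* The use of $u$ here is modelled on Klartag's proof of the theorem of Milman (2009).

Assume $0<f(H)<1$, and apply Theorem 9 to $f$. Let $\nu=f(\cdot\mid H^c)$. All needles give $H$ the same mass, so

$$\nu=\int\mu_{\mathcal I}(\cdot\mid H^c)\,d\pi(\mathcal I).$$

Also, $\nu\le(e\tau/A)\,g$ pointwise. Put $D=2s_g\log(8e\tau/A)$. The definition of $s_g$ gives $\nu(|u-u_0|>D/2)\le1/4$.

By Markov's inequality, on a set of needles of $\pi$-probability at least $1/2$, the interval $\{|u-u_0|\le D/2\}$ carries at least half of the mass of $H^c$. Apply Lemma 8(2) on these needles and integrate:

$$\tfrac12\min(f(H),1-f(H))\le\left(48+10\sqrt\beta D\right)B_f .$$

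Now use (3). ∎

## B The KL variance

**Requires:** Theorem 2.

*Proof of Corollary 3.* Fix $m$, and put $X=\log W-m$ and $q=g(|X|\ge1)$. Take $\tau=e^{m+1}$ and $w=2$. Then $\varepsilon\le27q$ and $A\ge e^{m-1}(1-q)$.

Suppose that $\kappa q\le c$, with $c$ small enough. Then $\tau/A\le2e^2$, so $K\le C\kappa$ in either part of Theorem 2. Moreover, $K\tau\varepsilon<A$. Theorem 2 therefore bounds $U$:

$$\mathbb E_g\left[e^X1_{X>2}\right]\le C\kappa q . \tag{7}$$

*Total variation.* Put $\delta_m=\mathbb E_g\min(|X|,1)$, which is at least $q$. If $\kappa\delta_m>c$, the bound $d_{TV}\le C\kappa\delta_m$ is trivial. Otherwise, (7) holds. Since $|e^X-1|\le e^2\min(|X|,1)$ for $X\le2$, we obtain

$$d_{TV}(f,g)=\tfrac12\,\mathbb E_g\left|\frac{e^X}{\mathbb E_ge^X}-1\right|\le\mathbb E_g|e^X-1|\le C\kappa\delta_m .$$

Take the infimum over $m$. For the lower bound, take $m=\log Z$ and use $\min(|\log v|,1)\le2|v-1|$.

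*KL divergence.* We may assume that $KL_{var}$ is finite. Take $m=\mathbb E_g\log W$, so that $KL(g,f)=\log\mathbb E_ge^X$ and $q\le\min(KL_{var},\mu_3)$.

The quantity $e^X-1-X$ is at most $e^2X^2/2$ for $X\le2$, and at most $e^X$ for $X>2$. If $\kappa KL_{var}\le c$, then (7) gives $KL(g,f)\le C\kappa KL_{var}$. Otherwise, the bound on $\min(KL,1)$ is trivial.

Similarly, $|e^X-1-X-X^2/2|$ is at most $e^2|X|^3/6$ for $X\le2$, and at most $e^X$ for $X>2$. If $\kappa\mu_3\le c$, then

$$\left|\mathbb E_ge^X-1-\tfrac12KL_{var}\right|\le C\kappa\mu_3 .$$

Take logarithms, and use $KL_{var}^2\le\mu_3^{4/3}\le\mu_3$. ∎

## C Sharpness

### C.1 Proof structure

I find a set that can almost be recovered from a noisy observation of $\theta$. This step is a version of Buser's inequality (see Ledoux, 1994). I then take $g$ to be a smoothed restriction of $f$ to that set.

I use the fact that an $\alpha$-strongly log-concave $\mu$ has $\psi_\mu\le\sqrt{\pi/(2\alpha)}$ (Bakry and Ledoux, 1996; Bobkov, 2002).

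### C.2 Proof of Theorem 4

Take $h=2/\beta$. Each $f_y$ is $\beta/4$-strongly log-concave, so $\psi_{f_y}\le\sqrt{2\pi/\beta}$. Since $M<\sqrt\beta\,\psi_f$, some bounded Lipschitz $\chi$ satisfies

$$\int|\nabla\chi|\,df<\frac{\sqrt\beta}{M}\inf_t\int|\chi-t|\,df .$$

For every probability measure $\mu$,

$$\inf_t\int|\chi-t|\,d\mu=\int_{\mathbb R}\min\left(\mu(\chi>t),\mu(\chi\le t)\right)dt .$$

Apply the Cheeger inequality of $f_Y$ to $\chi$ and average over $Y$. This gives

$$\int_{\mathbb R}\mathbb E\min\left(f_Y(\chi>t),f_Y(\chi\le t)\right)dt<\frac{\sqrt{2\pi}}M\int_{\mathbb R}\min\left(f(\chi>t),f(\chi\le t)\right)dt .$$

The strict inequality must hold between the integrands for some $t$. We thus obtain a set $S$, with $a=1-f(S)\in(0,1/2]$, such that

$$\gamma:=\mathbb E\min(f_Y(S),1-f_Y(S))<\sqrt{2\pi}\,a/M\le a/19 .$$

Put $E=\{y:f_y(S)>1/2\}$ and $\rho(\theta)=\mathbb P(\theta+\sqrt h\,\xi\in E)$. As in (6), $\int|\rho-1_S|\,df=\gamma$. Since $\gamma<a$, neither $E$ nor its complement is null. So $0<\rho<1$.

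Define $g=\rho^2f/z$, with $z=\int\rho^2df$. The conclusions are unchanged when $\tilde f$ and $\tau$ are multiplied by the same constant. We may therefore assume that $W=\rho^{-2}$ and $Z=1/z$.

The function $\rho\,e^{|\theta|^2/2h}$ is a Laplace transform, hence log-convex. So $\log W-\beta|\theta|^2/2$ is concave, and (A2) holds.

Next, we have

$$2/5\le f(S)-2\gamma\le z\le1-a+\gamma .$$

Since $\rho\log(1/\rho)\le\min(1-\rho,\sqrt\rho)$, both $\rho^2\log(1/\rho)$ and $\rho^2\log^2(1/\rho)$ are at most $|\rho-1_S|$. Therefore

$$\delta\le\mathbb E_g\log W\le5\gamma,\qquad KL_{var}\le\mathbb E_g\log^2W\le10\gamma .$$

Take $\tau=e$. Since $W>1$ and $g(W>e)\le5\gamma$, we also have $\varepsilon(e,1)\le90\gamma$.

In the other direction,

$$KL(g,f)=-\log z-\mathbb E_g\log W\ge a-6\gamma,\qquad d_{TV}(f,g)\ge f(S^c)-g(S^c)\ge a-\tfrac52\gamma,$$

$$U\ge f(\rho<1/e)\ge a-e\gamma,\qquad A\ge f(\rho\ge1/e)\ge f(S)-2\gamma .$$

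Each of these four lower bounds is at least $a/2$, and $a/2\ge M\gamma/6$. This proves the three claims. ∎

## D The error bar

### D.1 Proof structure

I truncate the weights at a deterministic quantile, which the largest observed weight exceeds with high probability. The truncated part is handled by an empirical Bernstein inequality, and the rest by Theorem 2.

I use Theorem 4 of Maurer and Pontil (2009) in its two-sided form. Consider $N$ independent copies of a variable with values in an interval of length $r$, and let $V$ be their unbiased sample variance. With probability at least $1-4e^{-\Lambda}$, their mean is within

$$\sqrt{2V\Lambda/N}+\frac{7r\Lambda}{3(N-1)}$$

of its expectation.

### D.2 Proof of Theorem 5

Since $K\ge75$ and $Q\ge1/N$, the condition $R<1/2$ forces $\Lambda Q<1/1500$ and $N>1500\Lambda$. We may thus assume $N>1500\Lambda$.

Put $W^*=\max_iW_i=NQ\hat Z$, and

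$$\tau=\inf\{t\ge0:\ g(W>t)\le\Lambda/N\},\qquad T=W1_{W\le\tau},\qquad T_i=T(\theta_i).$$

Then $g(W>\tau)\le\Lambda/N\le g(W\ge\tau)$. Each of the following events fails with probability at most $e^{-\Lambda}$:

1. $W^*\ge\tau$.
2. At most $e\Lambda$ weights exceed $\tau$.
3. $\sum_iT_i\le(e-1)N\,\mathbb E_gT+\tau\Lambda$.

The first follows from $(1-\Lambda/N)^N\le e^{-\Lambda}$. The other two follow from Markov's inequality and the bound $\mathbb Ee^X\le\exp((e-1)\mathbb EX)$ for $X\in[0,1]$.

Add the Maurer–Pontil event for the variables $T_i\varphi(\theta_i)\in[-\tau,\tau]$. The total failure probability is at most $7e^{-\Lambda}=\eta$. Work on these four events, and suppose that $R<1/2$.

*The unseen part.* Events 1–3 give

$$\hat Z\le(e-1)\mathbb E_gT+4\Lambda Q\hat Z.$$

Hence $A\ge\mathbb E_gT>\hat Z/2$, and in particular $\tau>0$. Also, $8e\tau/A\le16eQN\le N$. So Theorem 2 holds with the constant $K$ of Theorem 5.

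With $w=\log N$, we have $\varepsilon\le10\Lambda\log(eN)/N$. Therefore

$$K\tau\varepsilon\le R\hat Z<A,$$

and Theorem 2 gives $U\le R\hat Z$. The weights in $(\tau,e\tau]$ contribute at most $e\tau\Lambda/N$ to $Z$. Thus

$$\left|\int\varphi\tilde f-\mathbb E_g[T\varphi]\right|\le R\hat Z+e\Lambda Q\hat Z .$$

*The truncated part.* By event 2, truncation changes the sample mean by at most $e\Lambda Q\hat Z$. It changes the sample standard deviation by at most $W^*\sqrt{e\Lambda/(N-1)}$. The Maurer–Pontil bound then gives

$$\left|\mathbb E_g[T\varphi]-\hat I\right|\le\sqrt{\frac{2\hat V\Lambda}N}+\left(\sqrt{2e}+\frac{14}3\right)\frac{\Lambda W^*}{N-1}+e\Lambda Q\hat Z .$$

Add the last two displays. The terms other than the square root and $R\hat Z$ sum to at most $13\Lambda Q\hat Z\le R\hat Z$. This proves (2).

For $\varphi=1$, the simplified bound follows from $\hat V\le QN^2\hat Z^2/(N-1)$. ∎

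## E The upper bound on the evidence

### E.1 Proof structure

I first bound the mean weight under a typical $g_y$. The argument perturbs a Föllmer drift, an idea from Eldan and Lee (2018) and Lehec (2016), and gives a bound in the spirit of Paouris and Valettas (2018). It shows that the window of typical weights is hard for the proximal sampler to leave. The log-Sobolev inequality forbids this when that window has very small posterior mass.

Two published results are used.

- **Entropy and drifts** (Föllmer; see Lehec, 2013, Section 2). Let $\mathsf B$ be a Brownian motion and $v$ an adapted drift. The law of $\mathsf B+\int v$ has relative entropy at most $\frac12\mathbb E\int|v|^2$ with respect to Wiener measure. Under any law of finite relative entropy, the path has such a representation with equality. Through the solution map, both facts extend to equations with a Lipschitz drift and additive noise.
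- **Contraction** (Chen, Chewi, Salim and Wibisono, 2022, Theorem 3). Suppose that $f$ satisfies the log-Sobolev inequality with constant $\alpha$. Draw $\theta\sim\nu$, then $Y=\theta+\sqrt h\,\xi$, then $\theta'\sim f_Y$. The law $\nu'$ of $\theta'$ satisfies $R_2(\nu')\le R_2(\nu)/(1+\alpha h)$, where $R_2(\nu)=\log\int\nu^2/f$.

### E.2 Proofs

Put $h=1/(32\beta)$, $S=\{|\log W-m|\le w\}$ and $t_0=2w+400w^2$.

**Lemma 11 (The local mean weight).** *If $g_y(S)\ge0.9$, then $\mathbb E_{g_y}W\le2e^{m+t_0}$.*

**Requires:** the first result above.

*Proof.* Reweight a Brownian motion started at $y$ by the value of $g$ at time $h$. The resulting law $\mathbb P$ has endpoint distribution $g_y$. It is the law of the solution of

$$dX_s=b_s(X_s)\,ds+d\mathsf B_s,\qquad X_0=y,\qquad b_s=\nabla\log\left(g*\mathcal N(0,(h-s)I)\right).$$

For $0<r\le h$, the Hessian of $\log(g*\mathcal N(0,rI))$ at $x$ equals $\Sigma/r^2-I/r$. Here $\Sigma$ is the covariance of the density proportional to $g(\theta)e^{-|\theta-x|^2/2r}$. The Cramér–Rao and Brascamp–Lieb inequalities give

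$$(1/r+\beta)^{-1}I\preceq\Sigma\preceq(1/r-\beta)^{-1}I.$$

So each $b_s$ is $2\beta$-Lipschitz.

Fix $t>t_0$, and suppose that the event $\{\log W(X_h)>m+t\}$ has probability $e^{-L}>0$. Condition $\mathbb P$ on this event. Under the conditioned law,

$$dX_s=(b_s(X_s)+u_s)\,ds+d\mathsf B'_s,$$

where $\mathsf B'$ is a Brownian motion and $J^2=\int_0^h|u_s|^2ds$ has mean $2L$.

Let $X^0$ solve the original equation driven by $\mathsf B'$, so that $X^0_h\sim g_y$. Grönwall's inequality gives $|X_s-X^0_s|\le2\sqrt h\,J$.

Put $\lambda=1/(1+10\sqrt L)$ and $X^\lambda=(1-\lambda)X^0+\lambda X$. This process solves the original equation with an additional drift $v$, where

$$|v_s|\le\lambda|u_s|+4\beta\lambda|X_s-X^0_s|.$$

Hence

$$\left(\int_0^h|v_s|^2ds\right)^{1/2}\le\lambda(1+8\beta h)J\le2\lambda J .$$

The law of $X^\lambda$ thus has relative entropy at most $4\lambda^2L\le0.04$ with respect to $\mathbb P$. By Pinsker's inequality, it is within $0.15$ of $\mathbb P$ in total variation.

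The three events

$$X^\lambda_h\in S,\qquad X^0_h\in S,\qquad J^2\le4L$$

fail with probabilities at most $0.25$, $0.1$ and $0.5$. They therefore occur together with positive probability. At such an outcome, (A2) gives

$$m+w\ge(1-\lambda)(m-w)+\lambda(m+t)-8\lambda\beta hL .$$

It follows that

$$t\le\frac{2w}\lambda+\frac L4=2w+20w\sqrt L+\frac L4\le t_0+\frac L2 .$$

So $g_y(\log W>m+t)\le e^{-2(t-t_0)}$ for all $t>t_0$. Integrating this bound against $e^t\,dt$ proves the lemma. ∎

*Proof of Theorem 6.* The lower bound follows from $Z\ge0.99\,e^{m-w}$.

For the upper bound, put $M=\log Z-m$ and $G=\{y:g_y(S)\ge0.9\}$. If $\theta\sim g$ and $Y=\theta+\sqrt h\,\xi$, then $\mathbb E\,g_Y(S^c)\le0.01$. Hence $\mathbb P(Y\in G)\ge0.9$. Under $\theta\sim\nu=g(\cdot\mid S)$, this probability is at least $0.89$.

The density $f_y$ is proportional to $Wg_y$. For $y\in G$, Lemma 11 therefore gives

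$$f_y(S)\ge0.45\,e^{-w-t_0}.$$

Consequently, $\nu'(S)\ge0.4\,e^{-w-t_0}$.

We also have $\nu/f\le e^{M+w}/0.99$ and $f(S)\le e^{w-M}$. With the Cauchy–Schwarz inequality, these give

$$R_2(\nu)\le M+w+0.02,\qquad R_2(\nu')\ge\log\frac{\nu'(S)^2}{f(S)}\ge M-3w-2t_0-2 .$$

The contraction inequality now yields

$$M\le\left(1+\frac1{\alpha h}\right)(4w+2t_0+3)=\left(1+\frac{32\beta}\alpha\right)\left(800w^2+8w+3\right).$$

This is the claimed upper bound.

For the statement on the KL divergence, take $m=\mathbb E_g\log W$ and $w=10\sqrt{KL_{var}}$, and use Chebyshev's inequality.

Finally, the range of $N$ draws of $\log W$ contains its $0.005$ and $0.995$ quantiles, except with probability at most $2(0.995)^N\le2e^{-N/200}$. This gives the sample size stated after the theorem. ∎
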